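\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\res}{\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cat}{{}^\frown}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\begin{document}

\title{A Model with No Compact Loeb Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Jin and Shelah that, consistently, no hyperfinite
Loeb space in any nonstandard universe is compact. In \S1 we show in ZFC that a
compact atomless Loeb space exists if and only if some regular uncountable
cardinal is not a precaliber of measure algebras. In \S\S2--4, starting from GCH
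and a $(\kappa+3)$-strong cardinal $\kappa$, we construct a model in which every
infinite cardinal is a measure-precaliber. This also answers a question of
Fremlin.
\end{abstract}

\maketitle

\section{Introduction}

D.~Ross asked whether atomless Loeb spaces are compact. Jin and Shelah [JS]
showed that both answers occur. They found non-compact spaces in ZFC, but each
of their compact examples needs an extra hypothesis. They conjectured that this
is unavoidable: \emph{it is consistent that no hyperfinite Loeb space, in any
nonstandard universe, is compact.} They also observed that a proof would need
large cardinals. We prove the conjecture, for all atomless Loeb spaces.

A probability space is \emph{compact} if its measure is inner regular with
respect to a family $\CC$ of measurable sets in which every subfamily with the
finite intersection property (f.i.p.) has nonempty intersection. Nonstandard
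universes are as in [JS]; in particular they are $\omega_1$-saturated. A Loeb
space $(\Omega,\Sigma,L_P)$ is generated by an arbitrary internal finitely
additive probability space $(\Omega,\Sigma_0,P)$.

An infinite cardinal $\theta$ is a \emph{measure-precaliber} if, in every
probability algebra, any $\theta$ elements whose measures are bounded away from
$0$ include a centered family of size $\theta$. For regular uncountable $\theta$
it suffices that the elements be nonzero, and we then say \emph{precaliber}.
These notions are surveyed in [DP] and [F, \S525]. The known failures occur
at or below $2^\omega$ and just above singular cardinals of countable cofinality.
For example, $\mu^+$ is not a precaliber if $\mu$ is a strong limit of cofinality
$\omega$ and $2^\mu=\mu^+$ (see [S2, 1.13]). Fremlin [F, \S525] asked whether ZFC
yields an infinite cardinal that is not a measure-precaliber.

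The closest earlier result that we know is due to Gitik and Shelah [GS]. They
obtained a strong limit $\mu$ of countable cofinality such that
$2^\mu=\mu^{++}$ while ${}^\mu2$ has density $\mu^+$ in the countable box
topology. This is the kind of information needed at $\mu^{++}$. We have to treat
$\mu^+$ and $\mu^{++}$ together, and do so at every such $\mu$.

In \S1 we reduce the problem to precalibers.

\emph{Theorem 2}: Let $\kappa$ be regular and uncountable. Some
$\kappa$-saturated universe contains a compact atomless Loeb space if and only if
some regular $\theta\geq\kappa$ is not a precaliber. In that case there is a
$\kappa$-saturated universe in which all atomless Loeb spaces are compact.

In \S2 we give conditions on a club of cardinals that produce precalibers
(Theorem 6), and in \S3 we force such a club (Theorem 14). In \S4 we obtain the
main results.

\emph{Theorem 16}: Assume GCH and let $\kappa$ be $(\kappa+3)$-strong. Then some
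generic extension contains a transitive model of ZFC in which every infinite
cardinal is a measure-precaliber.

\emph{Corollary 17}: Relative to the same hypothesis, it is consistent that no
atomless Loeb space in any nonstandard universe is compact.

\medskip

Here $\kappa$ is \emph{$(\kappa+3)$-strong} if it is the critical point of an
elementary embedding of $V$ into an inner model containing $V_{\kappa+3}$. We
write $m$ for the usual product measure on ${}^S2$ and $\BB_S$ for its measure
algebra. A \emph{support} of a Baire set is a countable set of coordinates that
determines it. In forcing, $p\leq q$ means that $p$ is stronger. We assume
familiarity with Loeb measure, forcing and elementary embeddings. The facts
about Radin forcing that we need are proved here.

\section{Towards a Characterization}

We use four standard facts.

\medskip
\noindent\textbf{Fact 1}: Loeb measure is inner regular with respect to
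$\Sigma_0$. A countable intersection of members of $\Sigma_0$ contains a member
of $\Sigma_0$ of the same Loeb measure.

\medskip
\noindent\textbf{Fact 2} (Maharam's theorem, relative form; [F, \S333]): Every
probability algebra has a measure preserving embedding into some $\BB_\tau$.
Given independent elements $a_\xi$ $(\xi<\theta)$ of measure $\frac12$, the
embedding can be chosen to send each $a_\xi$ to $\{x:x(\xi)=0\}$. In particular,
whether $\theta$ is a measure-precaliber can be tested in $\BB_\theta$.

\medskip
\noindent\textbf{Fact 3}: A regular uncountable $\theta$ is a precaliber if and
only if, given $\theta$ compact $G_\delta$ sets of positive measure in
${}^\theta2$, some point lies in $\theta$ of them. (One direction is compactness.
For the other, choose the compact sets inside the images of the given elements
under a lifting.)

\medskip
\noindent\textbf{Fact 4} (Hajnal [H]): If $\theta\geq\omega_2$ and $a_\xi$ is
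countable for each $\xi<\theta$, there is $I\in[\theta]^\theta$ such that
$\zeta\notin a_\xi$ for all distinct $\xi,\zeta\in I$.

\begin{lemma}
Let $\Omega$ be an atomless Loeb space in a $\kappa$-saturated universe. There
are a cardinal $\lambda\geq\kappa+2^\omega$ and independent sets
$A_\xi\in\Sigma_0$ $(\xi<\lambda)$ of measure $\frac12$ such that the map
$\pi:\Omega\to{}^\lambda2$, given by $\pi(z)(\xi)=0$ iff $z\in A_\xi$, takes at
most $\lambda$ values.
\end{lemma}

\begin{proof}
For each standard $n\geq 1$ there is an internal partition
$\langle\Omega_x:x\in\mathbb F_2^n\rangle$ of $\Omega$ into members of $\Sigma_0$
with $\sum_x|P(\Omega_x)-2^{-n}|<1/n$. By overspill there is one with $n$
infinite. Let $\lambda$ be the external cardinality of the internal space
$\mathbb F_2^n$. By saturation $\lambda\geq\kappa+2^\omega$. Choose an external
basis $\langle s_\xi:\xi<\lambda\rangle$ over $\mathbb F_2$ and put
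$A_\xi=\bigcup\{\Omega_x:s_\xi\cdot x=0\}$. Finitely many linearly independent
functionals are jointly uniformly distributed, so the $A_\xi$ are independent.
The map $\pi$ is constant on each $\Omega_x$.
\end{proof}

\begin{theorem}
For a regular uncountable $\kappa$ the following are equivalent.
\begin{enumerate}
\item Some regular $\theta\geq\kappa$ is not a precaliber.
\item In some $\kappa$-saturated universe every atomless Loeb space is compact.
\item In some $\kappa$-saturated universe some atomless Loeb space is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Fact 3 there are compact $G_\delta$ sets
$K_\alpha\subseteq{}^\theta2$ $(\alpha<\theta)$ of positive measure such that
each point lies in fewer than $\theta$ of them. Identify ${}^\theta2$ with its
$\omega$-th power and put
\[K_{\alpha,n}=\{\langle x_i:i<\omega\rangle:\exists i\leq n\ (x_i\in K_\alpha)\}.\]
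Then $\lim_nm(K_{\alpha,n})=1$, and each point lies in $K_{\alpha,n}$ for fewer
than $\theta$ pairs $(\alpha,n)$.

Let $\mathfrak U$ be the union of an elementary chain of nonstandard universes
$\langle\mathfrak U_\alpha:\alpha<\theta\rangle$ in which
$\mathfrak U_{\alpha+1}$ is $|\mathfrak U_\alpha|^+$-saturated. It is
$\theta$-saturated. Given an atomless Loeb space in $\mathfrak U$, the first
$\theta$ sets from Lemma 1 define a map $\pi:\Omega\to{}^\theta2$. By Fact 1
choose $E_{\alpha,n}\in\Sigma_0$ inside $\pi^{-1}K_{\alpha,n}$ with measure
$m(K_{\alpha,n})$. For $A\in\Sigma_0$ let $\alpha(A)$ be least with
$A\in\mathfrak U_{\alpha(A)}$, and put
\[\CC=\{A\cap E_{\alpha(A),n}:A\in\Sigma_0,\ n<\omega\}.\]
The measure is inner regular with respect to $\CC$. If $\mathcal D\subseteq\CC$
has f.i.p., the corresponding sets $K_{\alpha(A),n}$ have a common point, so
fewer than $\theta$ ordinals $\alpha(A)$ occur. Hence
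$\mathcal D\subseteq\mathfrak U_\delta$ for some $\delta<\theta$, and
$\mathfrak U_{\delta+1}$ contains a point of $\bigcap\mathcal D$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $\CC$ witness compactness and take $\lambda,A_\xi,\pi$
from Lemma 1. If $\lambda=\omega_1$, then $\kappa=\omega_1$ and CH holds, so
$\omega_1$ is not a precaliber. Assume $\lambda\geq\omega_2$.

\emph{Case 1}: $\lambda$ is a singular strong limit. Let $\theta=\cf\lambda$ and
write the range of $\pi$ as an increasing union of sets $P_\alpha$
$(\alpha<\theta)$ of size less than $\lambda$. As $2^{|P_\alpha|}<\lambda$, we can
choose disjoint pairs $\{\xi_\alpha,\xi'_\alpha\}$ with
$x(\xi_\alpha)=x(\xi'_\alpha)$ for all $x\in P_\alpha$. The internal sets
$B_\alpha=A_{\xi_\alpha}\triangle A_{\xi'_\alpha}$ are independent of measure
$\frac12$, and any $\theta$ of them have empty intersection. Saturation therefore
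gives $\theta\geq\kappa$. Choose members of $\CC$ of positive measure inside the
$B_\alpha$. No $\theta$ of these have f.i.p., so $\theta$ is not a precaliber.

\emph{Case 2}: otherwise. There is a regular $\theta$ with
$\kappa+\omega_2\leq\theta\leq\lambda<2^\theta$. Indeed, take $\theta=\lambda$ if
$\lambda$ is regular, and any large enough regular $\theta<\lambda$ if it is
singular. Suppose $\theta$ is a precaliber. For $\xi<\theta$ choose
$X_\xi^0\subseteq A_\xi$ and $X_\xi^1\subseteq\Omega\setminus A_\xi$ in $\CC$,
each of measure greater than $\frac14$. By Fact 2 they are represented by Baire
sets $Y^l_\xi\subseteq\{x\in{}^\tau2:x(\xi)=l\}$. Let $a_\xi$ support both of
these, and let $I$ be as in Fact 4. Let $Y_\xi$ be the set of $x$ such that, for
$l=0,1$, resetting $x(\xi)$ to $l$ gives a point of $Y_\xi^l$. Then
\[m(Y_\xi)\geq 2m(Y_\xi^0)+2m(Y_\xi^1)-1>0,\]
and for $\xi\in I$ the set $Y_\xi$ depends on no coordinate in $I$. Choose
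$J\in[I]^\theta$ on which the $Y_\xi$ are centered. For $f\in{}^J2$ and finite
$s\subseteq J$,
\[m\Big(\bigcap_{\xi\in s}Y_\xi^{f(\xi)}\Big)\geq
2^{-|s|}\,m\Big(\bigcap_{\xi\in s}Y_\xi\Big)>0.\]
So $\{X_\xi^{f(\xi)}:\xi\in J\}$ has f.i.p., and some value of $\pi$ extends $f$.
Thus $\pi$ takes at least $2^\theta>\lambda$ values, a contradiction.
\end{proof}

\noindent\textbf{Remark:} The first implication adapts [JS, Theorem 6]. The last
combines the ideas of [JS, Theorems 9--11] with Plebanek's passage from
precalibers to independent families [P].

\section{Towards Precalibers}

\begin{definition}
A regular uncountable $\theta$ has the \emph{coloring property} if for all
countable sets $a_\alpha\subseteq\theta$ $(\alpha<\theta)$ there are a cardinal
$\nu\geq2$ with $\nu^\omega<\theta$ and a map $E:\theta\to\nu$ that is one-to-one
on $a_\alpha$ for $\theta$ many $\alpha$.
\end{definition}

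The arguments for the next lemma are known; compare [EK], [AT] and [DP].

\begin{lemma}
\begin{enumerate}
\item A cardinal with the coloring property is a precaliber.
\item If $\theta$ is regular and $\nu^\omega=\nu<\theta\leq2^\nu$ for some
infinite $\nu$, then $\theta$ has the coloring property.
\item If $\theta$ is singular, $\chi^\omega<\theta$ for all $\chi<\theta$, and
$\cf\theta$ is a measure-precaliber, then $\theta$ is a measure-precaliber.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_\alpha$ be as in Fact 3, with support $a_\alpha$. Choose
$p_\alpha:a_\alpha\to2$ all of whose total extensions lie in $K_\alpha$. When $E$
is one-to-one on $a_\alpha$, write $p_\alpha=q_\alpha\circ E\res a_\alpha$ with
$q_\alpha$ a countable partial function on $\nu$. A single $q:\nu\to2$ extends
$\theta$ many $q_\alpha$, and $q\circ E$ lies in the corresponding $K_\alpha$.

(2) Identify $\theta$ with a family of subsets of $\nu$. The members of
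$a_\alpha$ have distinct traces on some countable $b\subseteq\nu$. One $b$ serves
for $\theta$ many $\alpha$. Put $E(x)=x\cap b$.

(3) Let $Z_\alpha$ be Baire sets of measure at least $\epsilon$, with supports
$a_\alpha$. Choose cardinals $\theta_i$ $(i<\cf\theta)$ of the form
$(\chi^\omega)^+$, cofinal in $\theta$, with
$\theta_i>\cf\theta+\sup_{j<i}\theta_j$. Choose disjoint index sets $I_i$ of size
$\theta_i$ such that the $a_\alpha$ $(\alpha\in I_i)$ form a $\Delta$-system with
root $r_i$, and such that
\[Y_i=\{x:\text{the section of $Z_\alpha$ at $x\res r_i$ has positive measure}\}\]
does not depend on $\alpha\in I_i$. After discarding fewer than $\theta_i$
members of each $I_i$, all the sets $a_\alpha\setminus r_i$ are pairwise disjoint
and miss $r=\bigcup_ir_i$. Since $m(Y_i)\geq\epsilon$, the $Y_i$ are centered on a
cofinal set of $i$. For fixed $x\res r$ the sections of the $Z_\alpha$ are
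independent. By Fubini's theorem the $Z_\alpha$ are centered on the union of the
corresponding $I_i$.
\end{proof}

\begin{definition}
Let $C$ be a set of cardinals that is closed below its supremum, has no last
element, and has an inaccessible first element. Write $\rho'$ for the successor
of $\rho$ in $C$. We call $C$ \emph{good} if the following hold.

(C1) $2^\rho=2^{\rho^+}=\rho^{++}<\rho'\leq2^{\rho^{++}}$ for all $\rho\in C$.

(C2) Every limit point $\mu\in C$ is singular, and every other $\rho\in C$
satisfies $\rho^\omega=\rho$.

(C3) For each limit point $\mu\in C$ of countable cofinality there are functions
$f_\xi,S_\xi$ $(\xi<\mu^+)$ on $C\cap\mu$, with $f_\xi(\rho)<\rho^+$ and
$|S_\xi(\rho)|\leq\rho^{++}$, and a stationary set $T\subseteq\mu^+$ of ordinals
of cofinality $\omega_2$, satisfying (a)--(d). Here $a$ ranges over countable
subsets of $\mu$, and \emph{eventually} means for all large enough
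$\rho\in C\cap\mu$.
\begin{enumerate}
\item[(a)] Given $a$, for all large $\xi<\mu^+$, eventually
$a\cap[\rho,\rho^+)\subseteq f_\xi(\rho)$ and
$a\cap[\rho,\rho')\subseteq S_\xi(\rho)$.
\item[(b)] Given $a$ and $\alpha\in T$, for all large $\xi<\alpha$, eventually
$a\cap[\rho,f_\alpha(\rho))\subseteq f_\xi(\rho)$.
\item[(c)] Given $k:\mu^+\to\mu^+$, there are $k_\rho:\rho^+\to\rho^+$ such that
for each $\xi$, eventually $k_\rho(f_\xi(\rho))\geq f_{k(\xi)}(\rho)$.
\item[(d)] Given $\mu^+$ many sets $a$, there is
$g\in\prod_{\rho\in C\cap\mu}\rho^{++}$ such that each of them eventually
satisfies $a\cap[\rho,\rho^{++})\subseteq g(\rho)$.
\end{enumerate}
\end{definition}

\begin{theorem}
If $C$ is good, then every regular $\theta$ with $\min C<\theta<\sup C$ has the
coloring property.
\end{theorem}

\begin{proof}
By (C2) there is $\rho\in C$ with $\rho<\theta\leq\rho'$. If $\theta>\rho^{++}$,
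apply Lemma 4(2) with $\nu=\rho^{++}$. If $\theta\leq\rho^{++}$ and
$\rho^\omega=\rho$, apply it with $\nu=\rho$. Limit points of $C$ are strong
limits by (C1). So we are left with a limit point $\mu$ of countable cofinality
and $\theta\in\{\mu^+,\mu^{++}\}$.

As $\mu^\omega=2^\mu\geq\theta$, we may identify $\theta$ with a subset of
${}^\omega\mu$, and a map $E$ on $\mu$ then induces the map $x\mapsto E\circ x$
on $\theta$. It therefore suffices, given $\theta$ countable subsets of $\mu$, to
find a map on $\mu$ that takes fewer than $\mu$ values and is one-to-one on
$\theta$ of them.

Call $e:\mu\to\mu$ \emph{regressive} if $e(\gamma)<\gamma$ for all $\gamma>0$. A
family of maps \emph{separates} two ordinals if one of the maps takes different
values at them. It separates a set if it separates any two distinct elements.

\begin{claim}
Let $\EE$ be a family of at most $\aleph_1$ regressive maps and let $0<\nu<\mu$.
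There is a map $E$ on $\mu$, taking fewer than $\mu$ values, with the following
property. If $N\subseteq\mu$ is closed under some $\EE'\subseteq\EE$ that
separates $N\setminus\nu$, then $E$ is one-to-one on $N$.
\end{claim}

Let $E(\gamma)$ list the ordinals $\min(w(\gamma),\nu)$, where $w$ ranges over
the finite compositions of members of $\EE$, including the identity. There are at
most $|\nu+1|^{\aleph_1}<\mu$ values. Suppose $\gamma<\gamma'$ lie in $N$ and
$E(\gamma)=E(\gamma')$, with $\gamma'$ least possible. Taking $w$ to be the
identity shows that $\gamma\geq\nu$. Choose $e\in\EE'$ separating them. Then
$e(\gamma)$ and $e(\gamma')$ are distinct members of $N$ below $\gamma'$ with the
same value of $E$, a contradiction. This proves Claim 6.1.

\medskip
For $\rho\in C\cap\mu$ put
\[I_1(\rho)=(\rho,\rho^+),\qquad I_2(\rho)=[\rho^+,\rho^{++}),\qquad
I_3(\rho)=[\rho^{++},\rho').\]

\begin{claim}
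There is a finite family $\EE_0$ of regressive maps that separates any two
distinct ordinals in $[\min C,\mu)$ not lying in a common $I_k(\rho)$.
\end{claim}

Take the two maps sending $\gamma\in I_k(\rho)$ to $k$ and to $\rho$, and all
other ordinals to $0$. It remains to find a one-to-one regressive map on
$C\cap\mu$. We construct such a map $r_\delta$ on $C\cap\delta$ by induction on
$\delta\in C$, using G\"odel's pairing function. If $\delta=\sigma'$, send
$\sigma$ to $\langle1,0\rangle$ and $\rho<\sigma$ to
$\langle0,r_\sigma(\rho)\rangle$. If $\delta$ is a limit point, it is singular.
Choose an increasing cofinal sequence $\langle\delta_i:i<\cf\delta\rangle$ in
$C\cap\delta$ with $\delta_0>\cf\delta$, and send $\rho$ to
$\langle i,r_{\delta_i}(\rho)\rangle$, where $i$ is least with $\rho<\delta_i$.
This proves Claim 6.2.

\medskip
A \emph{compression} is a map sending $I_1(\rho)$, $I_2(\rho)$, $I_3(\rho)$ into
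$\rho$, $\rho^+$, $\rho^{++}$ respectively, for every $\rho\in C\cap\mu$, and
all other ordinals to $0$. Compressions are regressive. A family of maps
\emph{resolves} $a$ if eventually it separates each of the three sets
$a\cap I_k(\rho)$.

For each $\rho$ fix pairwise eventually different functions
$y^\rho_\gamma:\rho^+\to\rho^+$ $(\gamma<\rho^{++})$. For $\xi<\mu^+$ choose a
compression $e_\xi$ as follows.
\begin{itemize}
\item It maps $I_1(\rho)\cap f_\xi(\rho)$ one-to-one into $\rho\setminus\{0\}$,
and the rest of $I_1(\rho)$ to $0$.
\item On $I_2(\rho)$ it is given by $e_\xi(\gamma)=y^\rho_\gamma(f_\xi(\rho))$.
\item It is one-to-one on $I_3(\rho)\cap S_\xi(\rho)$.
\end{itemize}
If $\theta=\mu^{++}$, put $J=\theta$ and $\alpha^*=\mu^+$ for $\alpha\in J$. If
$\theta=\mu^+$, put $J=T$ and $\alpha^*=\alpha$.

\begin{claim}
Given countable sets $a_\alpha\subseteq\mu$ $(\alpha\in J)$, there is a
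compression $d$ such that for each $\alpha\in J$ and all large $\xi<\alpha^*$,
the pair $\{d,e_\xi\}$ resolves $a_\alpha$.
\end{claim}

Suppose first that $\theta=\mu^{++}$. Fix $\alpha$. For each of the countably many
$\rho$ such that $a_\alpha$ meets $I_2(\rho)$, add to $a_\alpha$ an ordinal in
$[\rho,\rho^+)$ beyond which the functions $y^\rho_\gamma$
$(\gamma\in a_\alpha\cap I_2(\rho))$ all differ. Applying (a) to the enlarged set
shows that $e_\xi$ alone resolves $a_\alpha$ for all large $\xi$.

Now let $\theta=\mu^+$. By (C1) fix distinct sets
$x^\rho_\gamma\subseteq\rho^{++}$ $(\gamma<\rho')$. Whenever $a_\alpha$ meets
$I_3(\rho)$, add to it an ordinal in $[\rho,\rho^{++})$ on which the sets
$x^\rho_\gamma$ $(\gamma\in a_\alpha\cap I_3(\rho))$ have distinct traces. Let $g$
be given by (d) for the enlarged sets. Make $d$ one-to-one on
$I_2(\rho)\cap g(\rho)$. For $\gamma\in I_3(\rho)$ let $d(\gamma)$ code
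$x_\gamma^\rho\cap g(\rho)$, which is possible because $2^{\rho^+}=\rho^{++}$.
This takes care of $I_2$ and $I_3$.

By (a), choose $k(\alpha)$ such that eventually
$a_\alpha\cap I_1(\rho)\subseteq f_{k(\alpha)}(\rho)$. Take $k_\rho$ from (c). The
ordinals closed under $k_\rho$ cut $\rho^+$ into half-open blocks of size at most
$\rho$. Make $d$ one-to-one on the part of each block in $I_1(\rho)$. Eventually,
the elements of $a_\alpha\cap I_1(\rho)$ that are at least $f_\alpha(\rho)$ lie in
the interval $[f_\alpha(\rho),k_\rho(f_\alpha(\rho)))$. This interval is contained
in one block, so $d$ separates them. By (b), for large $\xi<\alpha$ the remaining
elements eventually lie below $f_\xi(\rho)$. Then $e_\xi$ separates each of them
from every other element of $I_1(\rho)$. This proves Claim 6.3.

\medskip
Now let countable sets $a_\alpha\subseteq\mu$ $(\alpha\in J)$ be given. By
recursion on $i<\omega_1$ we define compressions $d_i$ and, for every
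$\alpha\in J$, countable sets $N_{\alpha,i}$ and an increasing continuous sequence
of ordinals $\xi_{\alpha,i}<\alpha^*$. Let $N_{\alpha,i}$ be the closure of
$a_\alpha$ under $\EE_0$ and the maps $d_j$, $e_{\xi_{\alpha,j}}$ $(j<i)$. Apply
Claim 6.3 to $\langle N_{\alpha,i}:\alpha\in J\rangle$ to get $d_i$. Choose
$\xi_{\alpha,i+1}$ so that $\{d_i,e_\xi\}$ resolves $N_{\alpha,i}$ whenever
$\xi_{\alpha,i+1}\leq\xi<\alpha^*$.

Since $\cf\alpha^*>\omega_1$, the ordinal $\sup_i\xi_{\alpha,i}$ is below
$\alpha^*$. It takes a constant value $\delta$ for $\theta$ many $\alpha$, by
counting if $\theta=\mu^{++}$ and by Fodor's lemma if $\theta=\mu^+$. Fix a club
$c\subseteq\delta$ of order type $\omega_1$ and put
\[\EE=\EE_0\cup\{d_i:i<\omega_1\}\cup\{e_\xi:\xi\in c\}.\]
For these $\alpha$, the set $c_\alpha=c\cap\{\xi_{\alpha,i}:i<\omega_1\}$ is
unbounded in $\delta$. Define $\EE_\alpha\subseteq\EE$ by using $c_\alpha$ in
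place of $c$. Then $N_\alpha=\bigcup_iN_{\alpha,i}$ is closed under $\EE_\alpha$,
and for each $i$ the family $\EE_\alpha$ separates $N_{\alpha,i}\setminus\nu$ for
some $\nu<\mu$. As $\cf\mu=\omega$, one $\nu$ serves for uncountably many $i$, and
hence for $N_\alpha$. Finally, one $\nu$ serves for $\theta$ many $\alpha$. The
map $E$ of Claim 6.1 is one-to-one on all these $a_\alpha$.
\end{proof}

\noindent\textbf{Remark:} Recovering enough of $N_\alpha$ from the single ordinal
$\delta$ is modelled on the use of characteristic functions in pcf theory [S1].

\section{Towards the Model}

We use Radin forcing [R] with Cohen forcing interleaved and guided by generic
filters. This technique goes back to Foreman and Woodin [FW] and Cummings [C],
and our proof of the Prikry property follows the usual pattern [G2]. The Cohen
forcing has to act at $\rho^{++}$ in order to give (C1).

Call $j:V\to M$ a \emph{$(\kappa,\kappa^{++})$-embedding} if it has critical point
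$\kappa$, $H(\kappa^{++})\subseteq M$, and every element of $M$ has the form
$j(f)(\eta)$ with $f:\kappa\to V$ and $\eta<\kappa^{++}$. The following is what
Friedman and Thompson [FT] establish in their proof that GCH can fail at a
measurable cardinal.

\medskip
\noindent\textbf{Fact 5}: Assume GCH and let $\kappa$ be inaccessible. Let
$\mathbb P$ be the reverse Easton iteration that forces, at each inaccessible
$\rho\leq\kappa$, with the product of $\rho^{++}$ copies of $\rho$-Sacks forcing
with supports of size at most $\rho$. Let $K$ be generic. Then $\mathbb P$ has
size $\kappa^{++}$ and the $\kappa^{++}$-c.c., preserves cofinalities, and forces
$2^\kappa=\kappa^{++}$. Every $(\kappa,\kappa^{++})$-embedding $j:V\to M$ lifts in
$V[K]$ to $j:V[K]\to M[j(K)]$, where $j(K)$ begins with $K$.

\medskip
For an embedding $j$ into $N$ with critical point $\kappa$, consider the following
property, which comes from [GS, Lemma 2.3].
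\begin{enumerate}
\item[$(*)$] Some $\subseteq$-increasing sequence
$\langle X_\xi:\xi<\kappa^+\rangle$ of members of
$([j(\kappa)]^{\leq\kappa^{++}})^N$ is cofinal in that family.
\end{enumerate}

\begin{lemma}
Assume GCH and let $\kappa$ be $(\kappa+3)$-strong. In $V[K]$ we have
$2^\kappa=2^{\kappa^+}=\kappa^{++}$, all limit cardinals are strong limits, and
every $X\in H(\kappa^{+3})$ belongs to the ultrapower by some normal measure on
$\kappa$ whose embedding satisfies $(*)$.
\end{lemma}

\begin{proof}
The cardinal arithmetic follows by factoring $\mathbb P$ and counting names.

We first show that in $V$ every $Y\in H(\kappa^{+3})$ belongs to the target of a
$(\kappa,\kappa^{++})$-embedding. Let $i:V\to M'$ witness the strength of
$\kappa$, so that $H(\kappa^{+3})\subseteq M'$. The hull
$\{i(f)(\eta):f:\kappa\to V,\ \eta<\kappa^{++}\}\prec M'$ includes
$H(\kappa^{++})$. Collapsing it gives a $(\kappa,\kappa^{++})$-embedding, and the
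collapse fixes the members of $H(\kappa^{+3})$ in the hull. Such embeddings are
coded by extenders in $H(\kappa^{+3})$, so the set of counterexamples $Y$ is
definable in $M'$ from $\kappa$. If it were nonempty it would meet the hull, which
is absurd.

We may assume $X\subseteq\kappa^{++}$. Choose a $(\kappa,\kappa^{++})$-embedding
$j:V\to M$ with a name for $X$ in $M$, and lift it. Then $X\in N=M[j(K)]$. The
hull $\{j(f)(\kappa):f\in V[K]\}$ includes $\mathcal P(\kappa)$, hence
$\kappa^{++}$, hence all of $N$. So $N$ is the ultrapower by a normal measure.

In $M$, the forcing $j(\mathbb P)$ is $\mathbb P$ followed by a
$\kappa^{+3}$-closed forcing. So every member of
$([j(\kappa)]^{\leq\kappa^{++}})^N$ is covered by some
$j(f)(\eta)\in([j(\kappa)]^{\leq\kappa^{++}})^M$, with $f:\kappa\to V_\kappa$ in
$V$ and $\eta<\kappa^{++}$. There are only $\kappa^+$ such $f$. Let $X_\xi$ be the
union of the sets of this form with $f$ among the first $\xi$.
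\end{proof}

From now on $V$ denotes the model $V[K]$. Let $Q(\rho,\sigma)$ be the set of
partial functions from $\sigma\times\rho^{++}$ to $2$ of size at most $\rho^+$,
ordered by reverse inclusion.

\begin{definition}
We define \emph{points} $w=(\kappa_w,\langle(U_\beta,G_\beta):\beta<\ell_w\rangle)$
by recursion on $\rho=\kappa_w$. Write $w\res\beta$ for the result of cutting the
sequence at $\beta$. We require:
\begin{enumerate}
\item $\rho$ is inaccessible, $2^\rho=2^{\rho^+}=\rho^{++}$, and $\ell_w<\rho^+$;
\item $U_\beta$ is a $\rho$-complete ultrafilter on the set of points in $V_\rho$,
and in its ultrapower $j_\beta:V\to M_\beta$ the identity represents
$w\res\beta$;
\item $H(\rho^{++})\subseteq M_\beta$ and $j_\beta$ satisfies $(*)$;
\item $G_\beta$ is $M_\beta$-generic for $Q(\rho,j_\beta(\rho))^{M_\beta}$.
\end{enumerate}
\end{definition}

The ultrapowers matter here only up to rank $j_\beta(\rho)+1$. So this definition,
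and those below, are absolute to any inner model that contains $w$ and
$H(\rho^{++})$ and satisfies (1).

\begin{lemma}
There is a sequence $u$ of length $\kappa^+$ such that $u\res\ell$ is a point with
$\kappa_{u\res\ell}=\kappa$ for every $\ell<\kappa^+$.
\end{lemma}

\begin{proof}
Suppose $u\res\beta$ is a point. Apply Lemma 7 to a set coding $u\res\beta$ and
bijections from $\kappa^{++}$ onto $\mathcal P(\kappa)$ and $H(\kappa^{++})$. In
the resulting ultrapower $j:V\to N$, the object $u\res\beta$ is a point. Let
$U_\beta$ be the image of the normal measure under a function representing
$u\res\beta$. It has the same ultrapower, since $\kappa$ can be read off from
$u\res\beta$.

It remains to find $G_\beta$. In $N$ the forcing $Q=Q(\kappa,j(\kappa))^N$ is
$\kappa^{+3}$-c.c. So it has $\kappa^{++}$ maximal antichains in $N$, counted in
$V$, and by $(*)$ each of them lives on some $X_\xi\times\kappa^{++}$. List them
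as $A_i$ $(i<\kappa^{++})$. We build an increasing continuous sequence of partial
functions $q_i$ from $j(\kappa)\times\kappa^{++}$ to $2$, each of size at most
$\kappa^+$ but not necessarily in $N$. Suppose $A_i$ lives on
$X_\xi\times\kappa^{++}$. The restriction of $q_i$ to this set belongs to $Q$,
because $X_\xi$ has size at most $\kappa^{++}$ in $N$ and
$H(\kappa^{++})\subseteq N$. Choose $r\in A_i$ compatible with the restriction and
put $q_{i+1}=q_i\cup r$. Then $G_\beta=\{r\in Q:r\subseteq\bigcup_iq_i\}$ is
generic.
\end{proof}

For the rest of this section $w$ is any point and $\kappa$ stands for $\kappa_w$.
\emph{Almost all} means all members of a set that lies in every $U_\beta$. Such
sets are closed under diagonal intersections, by (2). We write $[f]_\beta$ for the
element of $M_\beta$ represented by $f$.

If $\ell_w>0$, a \emph{constraint} for $w$ is a function $h$, defined on almost
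all points $v\in V_\kappa$, such that $h(v)\in Q(\kappa_v,\kappa)$ and
$[h]_\beta\in G_\beta$ for all $\beta$. If $\ell_w=0$, the only constraint is
$\emptyset$. Write $h'\leq h$ if $\dom h'\subseteq\dom h$ and
$h'(v)\supseteq h(v)$ on $\dom h'$. Write $h|v$ for $h\res V_{\kappa_v}$ if
$\ell_v>0$, and for $\emptyset$ otherwise. Write $h/s$ for the restriction of $h$
to those $v$ with $s\in V_{\kappa_v}$. When $\ell_w>0$ we have the following.

\medskip
(K1) \emph{There are pairwise disjoint sets $B_\beta\in U_\beta$. Hence for any
$x_\beta\in M_\beta$ $(\beta<\ell_w)$ there is one $f$ with $[f]_\beta=x_\beta$
for all $\beta$.} The $U_\beta$ are distinct, so choose disjoint
$A_{\alpha\beta}\in U_\alpha$ and $A_{\beta\alpha}\in U_\beta$ for
$\alpha\neq\beta$. Fix an injection $\iota:\ell_w\to\kappa$. Let $B_\beta$ consist
of those $v$ such that $\iota(\beta)<\kappa_v$, and $v\in A_{\beta\alpha}$ for all
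$\alpha\neq\beta$ with $\iota(\alpha)<\kappa_v$.

(K2) \emph{Fewer than $\kappa$ constraints have a common extension. Constraints
$h_t$ $(t\in V_\kappa)$ have a diagonal meet, that is, a constraint $h$ with
$h/t\leq h_t$ for all $t$.} Put $h(v)=\bigcup\{h_t(v):t\in V_{\kappa_v}\}$
wherever all the terms are defined and compatible. Then
$[h]_\beta=\bigcup_t[h_t]_\beta\in G_\beta$.

(K3) \emph{If $D_v$ is dense in $Q(\kappa_v,\kappa)$ for each $v$, then some
constraint $h$ has $h(v)\in D_v$ on its domain.} Use genericity and (K1).

(K4) \emph{If $h$ is a constraint for $w$, then $h|v$ is a constraint for $v$ for
almost all $v$.} This holds because $j_\beta(h)\res V_\kappa=h$.

\begin{definition}
A condition in $R_w$ is a sequence
\[p=\langle(v_0,h_0,c_0),\dots,(v_{n-1},h_{n-1},c_{n-1}),(v_n,h_n)\rangle\]
such that $v_n=w$, the $v_i$ are points with $\kappa_{v_i}$ increasing, $h_i$ is a
constraint for $v_i$, and $c_i\in Q(\kappa_{v_i},\kappa_{v_{i+1}})$. We also
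require that the sequence of the first $i$ triples belong to $V_{\kappa_x}$ for
all $x\in\dom h_i$. We write $p=(s,w,h_n)$ and call $s$ the \emph{stem}.

We put $p'\leq p$ if each $v_i$ occurs in $p'$, with its constraint and Cohen
condition extended, and every other triple $(x,g,c)$ of $p'$ satisfies
$x\in\dom h_i$, $c\supseteq h_i(x)$ and $g\leq h_i$, where $v_i$ is the first point
of $p$ above $x$.
\end{definition}

Conditions that differ only in their constraints are compatible. So $R_w$ is
$\kappa^+$-c.c., and it has size at most $\kappa^{++}$. A condition containing a
point $v\neq w$ splits as $r\cat q$, where $r\in R_v$ and the upper part $q$ begins
with the Cohen condition attached to $v$. Below this condition $R_w$ is the
product of the lower and upper forcings. Write $q'\leq^*q$ if $q'$ extends $q$
without adding points. By (K2), $\leq^*$-decreasing sequences of length at most
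$\kappa_v^+$ have lower bounds.

Let $G$ be generic. The \emph{generic points} are the points other than $w$ that
occur in members of $G$. Each generic $v$ gives a generic $G_v\subseteq R_v$. Put
$C=\{\kappa_v:v\text{ generic}\}$. Density arguments using (K4) show that $C$ is
closed in $\kappa$, that it is unbounded if $\ell_w>0$, and that $\kappa_v$ is a
limit point of $C$ exactly when $\ell_v>0$. Moreover, anything true in $V$ of
almost all points is true of all large enough generic points.

For a sentence $\varphi$ of the forcing language, let $Z(\varphi)$ be the set of
stems $s$ such that some $(s,w,h)$ forces $\varphi$.

\begin{lemma}
Let $\ell_w>0$ and let $\varphi_i$ $(i\in V_\kappa)$ be sentences. There is a
constraint $h^*$ with the following property. If $t\cat(v,g,c)\in Z(\varphi_i)$,
$i\in V_{\kappa_v}$, $v\in\dom h^*$ and $c\supseteq h^*(v)$, then
$t\in Z(\varphi_i)$.
\end{lemma}

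\begin{proof}
By (K2) it suffices to treat one sentence $\varphi$. Put $Z=Z(\varphi)$. Again by
(K2), there is $h_1$ such that $(t,w,h_1/t)\Vdash\varphi$ for all $t\in Z$. Let
$D_v$ be the set of $c\in Q(\kappa_v,\kappa)$ such that for every stem
$t\in V_{\kappa_v}$, if $t\cat(v,g,c')\in Z$ for some $g$ and some
$c'\supseteq c$, then $t\cat(v,g,c)\in Z$ for some $g$. This set is dense, by the
closure of $Q(\kappa_v,\kappa)$. Choose $h_2$ for it by (K3), and put
\[A_t=\{v\in\dom h_2:\exists g\ (t\cat(v,g,h_2(v))\in Z)\}.\]

\begin{claim}
If $A_t\in U_\beta$ for some $\beta$, then $t\in Z$.
\end{claim}

The lemma follows from the claim: restrict $h_2$ to the diagonal intersection of
the complements of the sets $A_t$ with $t\notin Z$.

To prove the claim, choose witnesses $g_v$ for $v\in A_t$. Then
$g=[v\mapsto g_v]_\beta$ is a constraint for $w\res\beta$, and the set
\[A=\{v\in A_t\cap B_\beta:g|v=g_v\}\]
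belongs to $U_\beta$. Let $L$ consist of those
$x\in\dom g\cap\bigcup_{\alpha<\beta}B_\alpha$ such that $g|x$ is a constraint for
$x$. Let $H$ consist of those $x\in\dom h_2\cap\bigcup_{\alpha>\beta}B_\alpha$
such that $A\cap V_{\kappa_x}$ belongs to one of the measures of $x$. Then
$L\in U_\alpha$ for $\alpha<\beta$ and $H\in U_\alpha$ for $\alpha>\beta$. So
$(g\res L)\cup(h_2\res(A\cup H))$ is a constraint for $w$. Let $h$ extend both it
and $h_1/t$. We show that $(t,w,h)\Vdash\varphi$.

Let $p\leq(t,w,h)$, and let $y$ be the first point of $p$ that lies above the
points of $t$ and is not in $L$. If $y\in H$ or $y=w$, then $A\cap V_{\kappa_y}$
belongs to a measure of $y$. In that case (K4) lets us extend $p$ by inserting a
member of $A$ immediately below $y$. So we may assume that $y$ is a point
$v\in A$. Strengthen the constraint at $v$ to extend $g_v$. At each point $x$
between $t$ and $v$, strengthen the constraint to extend $g|x$; this is possible
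because $x\in L$. The resulting condition extends $(s,w,h_1/s)$, where
$s=t\cat(v,g_v,h_2(v))\in Z$. Hence it forces $\varphi$.
\end{proof}

\begin{lemma}
If $v$ is a generic point, then every subset of $\kappa_v^+$ in $V[G]$ belongs to
$V[G_v]$.
\end{lemma}

\begin{proof}
Consider conditions $r\cat q$, split at $v$, in which $q$ has $n$ points counting
the top one. We prove the following by induction on $n$, for all $w$ and $v$.
\begin{enumerate}
\item[$(P_n)$] For each $\varphi$ there are $r'\leq r$ and $q'\leq^*q$ such that
$r'\cat q'$ decides $\varphi$.
\item[$(P_n^+)$] Given $\kappa_v^+$ sentences, there is $q^*\leq^*q$ such that each
of them is decided by $r'\cat q^*$ for a dense set of $r'\in R_v$.
\end{enumerate}
The lemma is immediate from $(P_n^+)$.

To derive $(P_n^+)$ from $(P_n)$, list the pairs $(t,\varphi)$, where $t$ is a stem
of $R_v$ and $\varphi$ is one of the sentences. Build a $\leq^*$-decreasing
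sequence of upper parts. At step $(t,\varphi)$ pass, if possible, to an upper part
$q'$ such that $(t,v,g)\cat q'$ decides $\varphi$ for some $g$. Let $q^*$ be a
lower bound. Given $r$ and $\varphi$, apply $(P_n)$ to $r\cat q^*$ to get
$r'=(t,v,g')$. Then step $(t,\varphi)$ succeeded with some $g$, and a common
extension of $(t,v,g)$ and $r'$ is as required.

Statement $(P_1)$ is trivial if $\ell_w=0$. Otherwise, strengthen the top
constraint to extend the $h^*$ of Lemma 11 for $\varphi$ and $\neg\varphi$. Take an
extension deciding $\varphi$, and use that lemma to delete the new points above
$v$ one at a time, from the top.

For $(P_{n+1})$, split $q=q_0\cat q_1$ at its last point $y$ below $w$. Apply
$(P_1^+)$ at $y$ to get $q_1^*\leq^*q_1$ for $\varphi$. By $(P_n)$ in $R_y$, choose
$r'\leq r$ and $q_0'\leq^*q_0$ deciding whether some $x\in\dot G_y$ has
$x\cat q_1^*\Vdash\varphi$. Then $r'\cat q_0'\cat q_1^*$ decides $\varphi$.
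\end{proof}

\begin{lemma}
Let $\ell_w>0$ and let $a\in V[G]$ be a countable subset of $\kappa$. There is a
function $S\in V$, with $S(v)\subseteq\kappa$ and $|S(v)|\leq\kappa_v$, such that
$a\cap[\kappa_v,\kappa_v')\subseteq S(v)$ for all large enough generic $v$.
\end{lemma}

\begin{proof}
Let $\dot\gamma_n$ $(n<\omega)$ name an enumeration of $a$, and put
$Z_{n,\gamma}=Z(\dot\gamma_n=\check\gamma)$. Let $h^*$ be given by Lemma 11 for
these sentences, indexed by $(n,\gamma)$. As before, (K3) gives $h\leq h^*$ with
the following property for all $v\in\dom h$, $t\in V_{\kappa_v}$ and $n$. If
$t\cat(v,g,c)\in\bigcup_\gamma Z_{n,\gamma}$ for some $g$ and some
$c\supseteq h(v)$, then this holds with $c=h(v)$ for some $g$. Put
\[S(v)=\{\gamma:\exists t,g,n\ (t\cat(v,g,h(v))\in Z_{n,\gamma})\}.\]
Each pair $(t,n)$ contributes at most one $\gamma$, so $|S(v)|\leq\kappa_v$.

Choose $p_0\in G$ whose top constraint extends $h$. Let $v$ be a generic point
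above the stem of $p_0$, and suppose that $\dot\gamma_n$ has value
$\gamma\in[\kappa_v,\kappa_v')$. Choose $p\leq p_0$ in $G$ that contains $v$ and
forces this. Every point $x$ of $p$ above $v$ has $\kappa_x>\gamma$, so Lemma 11
lets us delete these points from the stem. We obtain
$t\cat(v,g,c)\in Z_{n,\gamma}$ with $c\supseteq h(v)$. Hence
$t\cat(v,g',h(v))\in Z_{n,\gamma'}$ for some $g'$ and $\gamma'$. The two witnessing
conditions are compatible, so $\gamma=\gamma'\in S(v)$.
\end{proof}

\begin{theorem}
If $\ell_w>0$, then $C$ is good in $V[G]$. Moreover, in $V[G]$ every singular
$\theta$ with $\min C<\theta<\kappa$ satisfies $\chi^\omega<\theta$ for all
$\chi<\theta$.
\end{theorem}

\begin{proof}
The forcing below the first generic point is trivial. So by Lemma 12, $\min C$
remains inaccessible and nothing changes below it.

Let $v,v'$ be consecutive generic points and put $\rho=\kappa_v$. Since $R_v$ is
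$\rho^+$-c.c.\ and has size at most $\rho^{++}$, Lemma 12 shows that $\rho^+$ and
$\rho^{++}$ are preserved, and that there are exactly $\rho^{++}$ subsets of $\rho$
and of $\rho^+$. Below a suitable condition, $R_{v'}$ is $R_v\times Q(\rho,\rho')$.
This forcing is $\rho^{+3}$-c.c.\ and adds $\rho'$ subsets of $\rho^{++}$. By
Lemma 12 at $v'$, cofinalities in $(\rho^{++},\rho']$ are preserved in $V[G]$. So
all members of $C$ are cardinals and (C1) holds.

By Lemma 12 and Easton's lemma, the countable subsets of $\rho'$ lie in $V[G_v]$.
There, every limit cardinal in $(\rho^{++},\rho']$ is a strong limit. This gives
$(\rho')^\omega=\rho'$. It also gives the last assertion of the theorem for
$\theta\notin C$, and for $\theta\in C$ that assertion follows from (C1).

Now let $\mu$ be a limit point of $C$, arising from a generic point $z$. By
Lemma 12, $V[G]$ and $V[G_z]$ have the same subsets of $\mu^+$, and $V[G_z]$ is a
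$\mu^+$-c.c.\ extension of $V$. For the rest of the proof, $U_\beta$, $M_\beta$,
$B_\beta$, $\iota$ and ``almost all'' refer to $z$.

Suppose $\mu$ is regular. All large generic $v$ below $z$ lie in some $B_\beta$,
and then $\iota(\beta)<\kappa_v$. By Fodor's lemma, for some $\beta$ the set
$\{\kappa_v:v\in B_\beta\text{ generic}\}$ is stationary in $\mu$. But for almost
all $v$, if $v\in B_\beta$ then $B_\beta\cap V_{\kappa_v}$ is null for all measures
of $v$, and so the generic points just below $v$ avoid $B_\beta$. Thus the
stationary set is eventually discrete, which is impossible. This proves (C2).

For (C3), regard functions on points as functions on $C\cap\mu$ by evaluating them
at the generic points. Let $\langle X^\beta_\xi:\xi<\mu^+\rangle$ witness $(*)$ for
$j_\beta$. By (K1) choose $f_\xi$ and $S_\xi$ in $V$, with the required bounds,
such that for all $\beta$
\[[f_\xi]_\beta=\xi\quad\text{and}\quad[S_\xi]_\beta=X_\xi^\beta.\]
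Let $T$ be the set of $\alpha<\mu^+$ of cofinality $\omega_2$ in $V$. It remains
stationary by the chain condition. Note that there are at most $\mu$ indices
$\beta$, and that $\xi<\zeta$ implies $f_\xi<f_\zeta$ almost everywhere.

(a) Take $S$ for $a$ from Lemma 13. Each $[S]_\beta$ has size at most $\mu$ in
$M_\beta$. So for all large $\xi$ and all $\beta$ we have
$[S]_\beta\cap\mu^+\subseteq\xi$ and $[S]_\beta\subseteq X_\xi^\beta$. These
inclusions reflect to almost all points.

(b) Let $c\in V$ be cofinal in $\alpha$ of order type $\omega_2$. For almost all
$v$, the sequence $\langle f_\xi(v):\xi\in c\rangle$ is increasing with supremum
$f_\alpha(v)$. Hence this holds eventually on $C\cap\mu$. As $a$ is countable, some
$\xi\in c$ is as required, and then so is every larger $\xi$.

(c) By the chain condition we may increase $k$ so that $k\in V$. Then
$k\in H(\mu^{++})\subseteq M_\beta$. By (K1) one function $v\mapsto k_v$ represents
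$k$ in every $M_\beta$. For each $\xi$ we have $k_v(f_\xi(v))=f_{k(\xi)}(v)$ for
almost all $v$.

(d) The functions given by Lemma 13 for the $\mu^+$ sets lie in a family
$\mathcal S\in V$ of $\mu^+$ such functions. Choose $\eta<\mu^{++}$ with
$[S]_\beta\cap\mu^{++}\subseteq\eta$ for all $S\in\mathcal S$ and all $\beta$.
Since $(\mu^{++})^{M_\beta}=\mu^{++}$, (K1) gives $g$ with $g(v)<\kappa_v^{++}$ and
$[g]_\beta=\eta$ for all $\beta$. This $g$ is as required.
\end{proof}

\section{Towards the Conjecture}

The forcing $R_w$ makes $\kappa_w$ singular. Even so, if $w$ is long enough, an
initial segment of the extension satisfies ZFC. Let $\kappa$ and $u$ be as in
Lemma 9.

\begin{lemma}
There are $\ell<\kappa^+$ and a condition in $R_{u\res(\ell+1)}$ forcing that
$H(\rho)\models{\rm ZFC}$ for some limit point $\rho<\kappa$ of $C$.
\end{lemma}

\begin{proof}
Let $w$ be a point with $\ell_w>0$. A \emph{parameter} for $w$ is a pair
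$(y,\tau)\in V_{\kappa_w}$, where $y$ is a point and $\tau$ is an $R_y$-name. Its
value is $\tau^{G_y}$ if $y$ is a generic point, and $\emptyset$ otherwise. By
Lemma 12 the values of the parameters are exactly the elements of
$H(\kappa_w)^{V[G]}$. For a first order sentence $\varphi$ with parameters, write
$Z_w(\varphi)$ for $Z(\text{``$H(\kappa_w)\models\varphi$''})$.

For a set $Y$ of stems, let $Y^{\perp w}$ be the set of stems $s$ such that some
condition $(s,w,h)$ has no extension with stem in $Y$. Conditions with equal stems
are compatible, so
\begin{gather*}
Z_w(\neg\varphi)=Z_w(\varphi)^{\perp w},\qquad
Z_w(\varphi\wedge\psi)=Z_w(\varphi)\cap Z_w(\psi),\\
Z_w(\forall x\,\varphi(x))=\Big(\bigcup_bZ_w(\neg\varphi(b))\Big)^{\perp w},
\end{gather*}
where $b$ ranges over parameters. For atomic $\varphi$ we have
$Z_w(\varphi)=Y_\varphi^{\perp w}$. Here $Y_\varphi$ is the set of stems whose last
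point $y$ satisfies $\varphi\in V_{\kappa_y}$ and whose part up to $y$ forces
$\neg\varphi$ in $R_y$. This set depends only on $\varphi$ and $\kappa_w$.

The forcings $R_{u\res\ell}$ $(0<\ell<\kappa^+)$ all have the same stems. If
$\ell<\ell'$, a constraint for $u\res\ell'$ is a constraint for $u\res\ell$. The
stems occurring below $(s,u\res\ell,h)$ then also occur below $(s,u\res\ell',h)$.
Hence $Y^{\perp u\res\ell}$ decreases as $\ell$ grows. There are only $\kappa$
stems, so it is eventually constant. By induction on $\varphi$, each
$Z_{u\res\ell}(\varphi)$ is eventually constant. Choose $\ell$ beyond which all
$\kappa$ of these sets are constant, and put $w=u\res(\ell+1)$.

The displayed recursion is absolute to $M_\ell$. So the set
\[A=\{v:\ell_v>0\text{ and }Z_v(\varphi)=Z_w(\varphi)\cap V_{\kappa_v}
\text{ for all }\varphi\in V_{\kappa_v}\}\]
belongs to $U_\ell$. For $s\in Z_w(\varphi)$ choose a witness $h_{s,\varphi}$, and
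let $h$ be the diagonal meet of these. Let $G$ be generic with
$(\emptyset,w,h)\in G$. By density there is a generic point $v\in A$. Put
$\rho=\kappa_v$. We show that $H(\rho)\prec H(\kappa)$ in $V[G]$.

Suppose $\varphi$ has parameters for $v$ and holds in $H(\rho)$, which is the same
in $V[G]$ and $V[G_v]$. Choose $p\leq(\emptyset,w,h)$ in $G$, containing $v$, whose
lower part $(s,v,g)$ forces this. We may assume that the last point $y$ of $s$
satisfies $\varphi\in V_{\kappa_y}$. Then
$s\in Z_v(\varphi)\subseteq Z_w(\varphi)$. Every point $x$ that occurs in $p$ after
$s$, or in the domain of a constraint after $s$, satisfies
$(s,\varphi)\in V_{\kappa_x}$. Hence $p\leq(s,w,h_{s,\varphi})$, and $\varphi$ holds
in $H(\kappa)$.

As $\rho$ is an uncountable strong limit, $H(\rho)$ satisfies all axioms of ZFC
except possibly Replacement. Also $H(\rho)\in H(\kappa)$. So any instance of
Collection whose hypothesis holds in $H(\rho)$ is witnessed in $H(\kappa)$ by the
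set $H(\rho)$, and by elementarity it has a witness in $H(\rho)$.
\end{proof}

\begin{theorem}
Assume GCH and let $\kappa$ be $(\kappa+3)$-strong. Then some generic extension
contains a transitive model of ZFC in which every infinite cardinal is a
measure-precaliber.
\end{theorem}

\begin{proof}
Let $W=H(\rho)^{V[G]}$ be the model from Lemma 15, and put $\lambda=\min C$. By
Theorems 14 and 6, the following hold in $W$. The cardinal $\lambda$ is
inaccessible, every regular $\theta>\lambda$ has the coloring property, and every
singular $\theta>\lambda$ satisfies $\chi^\omega<\theta$ for all $\chi<\theta$. Let
$r\in{}^\lambda2$ be generic for $\BB_\lambda$. We show that $W[r]$ is as required.

Suppose $\theta\leq\lambda$. We argue as in [JS, Theorems 11 and 12]. Let
$Z_\alpha\subseteq{}^\theta2$ $(\alpha<\theta)$ be Baire sets of measure at least
$\epsilon$. The code of each has a name depending on countably many coordinates of
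$r$. In $W$ there are $I\in[\theta]^\theta$ and $J\subseteq\lambda$ such that
$|\lambda\setminus J|=\lambda$ and the names for $\alpha\in I$ depend only on $J$.
This is clear if $\theta<\lambda$. If $\theta=\lambda$, split $\lambda$ into
$\omega_1$ pieces of size $\lambda$; some piece is missed by $\lambda$ many names.

Work in $W[r\res J]$. Let $b\in\BB_\theta$ be the Boolean value of the statement
that $\theta$ many $Z_\alpha$ $(\alpha\in I)$ belong to the generic filter. We claim
that $m(b)\geq\epsilon$. For $\theta=\omega$ this is Fatou's lemma. Otherwise $b$ is
the infimum of the decreasing chain of values $b_\chi$ of ``more than $\chi$ many
belong to the filter'', for infinite $\chi<\theta$. By the c.c.c., the complement
of $b_\chi$ forces all such $\alpha$ into a fixed set of size $\chi$. So some
$Z_\alpha$ lies below $b_\chi$, and the claim follows. Now
$r\res(\lambda\setminus J)$ supplies infinitely many independent generic filters on
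$\BB_\theta$ over $W[r\res J]$, and one of them contains $b$. The $Z_\alpha$ in that
filter form a centered family of size $\theta$.

Suppose $\theta>\lambda$ is regular. Every countable set of ordinals in $W[r]$ is
covered by one in $W$, and $(\nu^\omega)^{W[r]}\leq(\nu^\omega)^W\cdot\lambda$. So
the coloring property is preserved, and Lemma 4(1) applies.

Finally suppose $\theta>\lambda$ is singular. The same estimate shows that
$\chi^\omega<\theta$ for all $\chi<\theta$ in $W[r]$. We have already seen that
$\cf\theta$ is a measure-precaliber, so Lemma 4(3) applies.
\end{proof}

\begin{corollary}
If ${\rm ZFC}+{\rm GCH}$ is consistent with a $(\kappa+3)$-strong cardinal
$\kappa$, then ZFC is consistent with the statement that no atomless Loeb space in
any nonstandard universe is compact.
\end{corollary}

\begin{proof}
Apply Theorem 2, with $\kappa=\omega_1$, in the model of Theorem 16.
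\end{proof}

\noindent\textbf{Remarks:} (1) Hyperfinite Loeb spaces are atomless, so this proves
the conjecture of [JS]. Since CH gives compact examples [JS, Corollary 3], the
existence of a compact atomless Loeb space is independent of ZFC, relative to the
same hypothesis.

(2) Large cardinals cannot be avoided. By [JS, Theorem 8], the conclusion of
Corollary 17 implies $2^\mu>\mu^+$ for every strong limit $\mu$ of countable
cofinality. By [G1] this has at least the consistency strength of a measurable
$\kappa$ with $o(\kappa)=\kappa^{++}$. We have not closed the gap between the two
bounds.

\medskip
\noindent\textbf{Question:} What is the exact consistency strength of the statement
that every regular uncountable cardinal is a precaliber?

\end{document}
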